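\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bg}{\boldsymbol{g}}
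\newcommand{\spn}{\operatorname{span}}

\title{On the Membership Problem for Unitriangular Matrices\\ of Dimensions Four to Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Membership Problem is decidable for finitely generated sub-semigroups of $\UT(4,\Z)$, and that it is undecidable for a fixed finitely generated sub-semigroup of $\UT(6,\Z)$. This settles the problem for unitriangular integer matrices in every dimension except five, where we show that a decision procedure would also recognise congruent numbers.
\end{abstract}

\section{Introduction}

Given finitely many square matrices and a target matrix, the \emph{Membership Problem} asks whether the target is a product of the given matrices, taken in any order and with repetitions. The special case where the target is the identity matrix is the \emph{Identity Problem}. Neither can be solved in general. Markov~\cite{markov} proved the first undecidable, and Bell and Potapov~\cite{bellpotapov} the second, already for $4\times4$ integer matrices. Attention has therefore turned to restricted classes, such as the groups $\UT(n,\Z)$ of upper triangular integer matrices with ones on the diagonal.

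In these groups the Identity Problem is now well understood. Ko, Niskanen and Potapov~\cite{ko} solved it in $\UT(3,\Z)$. Dong~\cite{dong22} gave a polynomial-time algorithm for $\UT(4,\Z)$, and later for nilpotency class up to ten~\cite{dong24}. Decidability was then proved for all finitely generated nilpotent groups by Bodart, Ciobanu and Metcalfe~\cite{bcm} and by Shafrir~\cite{shafrirsat}, and for virtually solvable matrix groups over the algebraic numbers by Bodart and Dong~\cite{bodartdong}.

Much less is known about the Membership Problem. Colcombet, Ouaknine, Semukhin and Worrell~\cite{cosw} showed it to be decidable in the Heisenberg groups, which include $\UT(3,\Z)$. Bodart~\cite{bodart} reduced it, in any nilpotent group, to membership in products of submonoids of a smaller group. With this reduction, Shafrir~\cite{shafrirbg} obtained decidability whenever the commutator subgroup has Hirsch length at most two, and in some cases where it has Hirsch length three. These are the strongest results that we know of. They do not cover $\UT(4,\Z)$, for which the question was raised in~\cite{dong22}, because there the reduction leaves two simultaneous non-linear equations. In the other direction, Roman'kov~\cite{romankov} proved undecidability in a large direct power of $\UT(3,\Z)$, and hence in $\UT(n,\Z)$ for large $n$; see also~\cite{klz,shafrirsec}. These proofs translate a universal Diophantine equation into matrices, whose dimension grows with the size of the equation. The least dimension in which the problem is undecidable has remained unknown~\cite{ko,dong22}.

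Our main result shows that this least dimension is five or six.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item The Membership Problem in $\UT(n,\Z)$ is decidable for $n\le 4$.
\item There is a finite set $\mG\subset\UT(6,\Z)$ such that membership in the semigroup generated by $\mG$ is undecidable. Hence the Membership Problem in $\UT(n,\Z)$ is undecidable for every $n\ge6$.
\item The problem of deciding whether a positive integer is a congruent number many-one reduces to the Membership Problem in $\UT(5,\Z)$.
\end{enumerate}
\end{theorem}

Part (i) extends the decidability result of~\cite{dong22} from the identity matrix to all targets. Polynomial time cannot be expected for general targets, since the problem is NP-hard already in $\UT(2,\Z)\cong\Z$. We do not settle dimension five. Part (iii) shows that a positive answer there would also answer a classical question of number theory: no unconditional algorithm for congruent numbers is known~\cite{ddm}, and the converse half of Tunnell's criterion~\cite{tunnell} depends on the Birch and Swinnerton-Dyer conjecture.

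The proof of (i) starts from the cone decomposition of~\cite{cosw} and from Bodart's reduction, which we apply twice. It also uses a linear form and a reversal argument from~\cite{dong22}. We avoid solving the two non-linear equations. We show that, outside the cases covered by~\cite{shafrirbg}, they can be replaced by congruences, except in one critical configuration. In that configuration the strings behave like runs of a one-counter machine with quadratic costs, and either congruences again suffice or the counter is bounded.

The proof of (ii) does not use Hilbert's tenth problem. We iterate a Collatz-type map, in the manner of Conway~\cite{conway}, and record the sum of the squares of all errors in a single matrix entry. In (ii) and (iii) we also need to force the generators to appear in a given order. Roman'kov~\cite{romankov} and Shafrir~\cite{shafrirsec} do this with additional Heisenberg factors. We use a related device that needs no extra dimension.

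\section{Preliminaries}

In dimension four we keep the notation of~\cite{dong22}:
\[
UT(a,b,c;d,e,f)\coloneqq\begin{pmatrix}1&a&d&f\\0&1&b&e\\0&0&1&c\\0&0&0&1\end{pmatrix}.
\]
We regard $a,\dots,f$ as functions on $\UT(4,\Z)$. The map $\varphi_0=(a,b,c)$ is a homomorphism onto $\Z^3$ whose kernel is the commutator subgroup. The centre $\U_2\cong\Z$ consists of the matrices $UT(0,0,0;0,0,f)$. We write $[B,B']=BB'B^{-1}B'^{-1}$.

For a finite set $\mG$ of matrices, $\langle\mG\rangle$ is the semigroup it generates, and $\mG^*=\langle\mG\rangle\cup\{I\}$. A \emph{string} of $\mG$ is a finite, possibly empty, sequence of elements of $\mG$, called its \emph{letters}. We use the same symbol for a string and for its product. We have $A\in\langle\mG\rangle$ if and only if $B^{-1}A\in\mG^*$ for some $B\in\mG$, so for decidability it suffices to treat $\mG^*$. Conjugation by $\operatorname{diag}(1,s,s^2,\dots)$ multiplies the $(i,j)$ entry by $s^{j-i}$ and can be used to clear denominators. Thus the Membership Problems in $\UT(n,\Z)$ and $\UT(n,\Q)$ are equivalent.

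\begin{defn}[Instance and run]
An \emph{instance} consists of finite sets $\mG_1,\dots,\mG_l$ of matrices and a \emph{target} $A$. It is \emph{positive} if $A\in\mG_1^*\cdots\mG_l^*$. A \emph{run} is a string $x_1\cdots x_l$, where each \emph{block} $x_i$ is a string of $\mG_i$.
\end{defn}

The \emph{cone} generated by a set of vectors is the set of their non-negative real combinations. The \emph{lineality space} of a cone $\mC$ is $\mC\cap-\mC$. We use two elementary facts. First, finitely many rational vectors whose cone is a linear space satisfy a linear relation with positive integer coefficients. Second, and as a consequence, a submonoid of a lattice in $\R^n$ whose cone is $\R^n$ is a group.

We also need three known results.

\begin{lemma}[{\cite{bcm,shafrirsat}}]\label{lem:sat}
Let $\mG$ be a finite subset of a finitely generated nilpotent group $\Gamma$. If the cone generated by the image of $\mG$ in $(\Gamma/[\Gamma,\Gamma])\otimes\R$ is the whole space, then $\mG^*$ is a subgroup of finite index in $\Gamma$.
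\end{lemma}

\begin{lemma}[{\cite[Sections~2 and~3]{shafrirbg}}]\label{lem:cyclic}
There is an algorithm that decides every instance whose matrices lie in a subgroup of $\UT(4,\Z)$ with cyclic commutator subgroup.
\end{lemma}

Shafrir proves this uniformly for finitely presented nilpotent groups whose commutator subgroup has Hirsch length one, using the theorem of Grunewald and Segal~\cite{gs} on quadratic equations. To obtain the form above, compute a presentation of the group generated by the instance~\cite{bcrs}. If that group is abelian, the instance is an integer program.

\begin{lemma}[{\cite{parikh}}]\label{lem:parikh}
Given a finite automaton whose transitions are labelled by vectors in $\Q^n$, and a vector $v\in\Q^n$, one can decide whether the labels along some accepting path add up to $v$.
\end{lemma}

\section{Membership Problem in $\UT(4,\Z)$}\label{sec:four}

This section proves Theorem~\ref{thm:main}(i). It is enough to treat $n=4$, since the smaller groups embed in $\UT(4,\Z)$.

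\subsection{Overview of decision strategy}

We want to decide whether $A\in\mG^*$. Let $\mC\subseteq\R^3$ be the cone generated by $\varphi_0(\mG)$, let $W$ be its lineality space, and let $H\coloneqq\varphi_0^{-1}(W)$. Generators outside $H$ can only be used a bounded number of times. The next lemma, which is the argument of~\cite{cosw,bodart}, turns this into a reduction.

\begin{lemma}\label{lem:peel}
Let $\Gamma\le\UT(4,\Z)$, let $\psi\colon\Gamma\to\Q^n$ be a computable homomorphism, and consider an instance $A\in\mG_0^*\cdots\mG_k^*$ in $\Gamma$. Let $L$ be the lineality space of the cone generated by $\psi(\mG_0\cup\dots\cup\mG_k)$, and put $\mG_j'=\mG_j\cap\psi^{-1}(L)$. Then $L$ is the cone generated by $\psi(\mG_0'\cup\dots\cup\mG_k')$.

Moreover, one can compute finitely many instances in $\psi^{-1}(L)$ such that the given instance is positive if and only if one of them is. In each of them, the list of sets consists of one or more $\Gamma$-conjugates of $\mG_0'$, then one or more $\Gamma$-conjugates of $\mG_1'$, and so on up to $\mG_k'$.
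\end{lemma}

\begin{proof}
Compute a rational linear form $\chi$ that vanishes on $L$ and is positive on the rest of the cone. Applying $\chi$ shows that a non-negative combination of generators of the cone lies in $L$ only if all the vectors it uses lie in $L$. This gives the first claim.

In a run with product $A$, let $U_1,\dots,U_s$ be the letters outside $\psi^{-1}(L)$, in order. The numbers $\chi\psi(U_i)$ are positive and add up to $\chi\psi(A)$. So there are finitely many possibilities for this sequence and for the blocks containing its terms, and we can list them. For each possibility put $V_i=U_1\cdots U_i$. The identity
\[
X_0U_1X_1\cdots U_sX_s=X_0\,(V_1X_1V_1^{-1})\cdots(V_sX_sV_s^{-1})\,V_s
\]
yields an instance of the required form with target $AV_s^{-1}$. We discard it if this target is not in $\psi^{-1}(L)$.
\end{proof}

We first apply the lemma to $\varphi_0$ and the single set $\mG$. This leaves finitely many instances in $H$ of the form
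\begin{equation}\label{eq:first}
A'\in\mG_0^*\cdots\mG_k^*,\qquad \mG_j=V_j\,\mG'\,V_j^{-1},\qquad \mG'=\mG\cap H,
\end{equation}
where $V_0=I$ and $V_j=V_{j-1}U_j$ with $U_j\in\mG\setminus H$. The vectors $\varphi_0(\mG')$ generate $W$ as a cone.

Known results apply unless $W$ is a plane. For planes other than $\{b=0\}$, Subsection~\ref{sub:two} introduces a homomorphism $\psi\colon H\to W\times\R$ and a linear form $m$, and applies Lemma~\ref{lem:peel} a second time. Algorithm~\ref{alg} lists the resulting cases.

\begin{algorithm}[ht]
\caption{Membership(): deciding whether $A\in\mG^*$ in $\UT(4,\Z)$.}\label{alg}
\begin{description}
\item[Input:] A finite set $\mG\subset\UT(4,\Z)$ and a matrix $A\in\UT(4,\Z)$.
\item[Output:] True or False.
\end{description}
\begin{enumerate}[Step 1:]
\item Compute $W$. If $\dim W=3$, return whether $A$ is in the group generated by $\mG$.
\item Compute the instances \eqref{eq:first}, and treat each one as follows.
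\begin{enumerate}[(a)]
\item If $\dim W\le1$ or $W=\{b=0\}$, use Lemma~\ref{lem:cyclic}.
\item Otherwise apply Lemma~\ref{lem:peel} to $\psi$, with lineality space $L$.\\ Treat each new instance as follows.
\begin{enumerate}[(i)]
\item If $L$ does not project onto $W$, or if $\dim L=2$ and $m|_W=0$,\\ use Lemma~\ref{lem:cyclic}.
\item If $\dim L=3$, use Lemma~\ref{lem:stable}.
\item Otherwise use Lemma~\ref{lem:stable} or Proposition~\ref{prop:critical},\\ as directed by Proposition~\ref{prop:case3}.
\end{enumerate}
\end{enumerate}
\item Return True if one of these instances is positive, and False otherwise.
\end{enumerate}
\end{algorithm}

\subsection{$W$ has dimension 0, 1 or 3}

If $\dim W=3$, then $\mG^*$ is a group by Lemma~\ref{lem:sat}, and membership in subgroups of finitely generated nilpotent groups is decidable~\cite{malcev}.

For any two matrices $B,B'$, with the entries of $B'$ marked by primes,
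\begin{equation}\label{eq:comm}
[B,B']=UT(0,0,0;\,ab'-a'b,\ bc'-b'c,\ *).
\end{equation}
If $\dim W\le1$, this gives $[H,H]\subseteq\U_2$, and Lemma~\ref{lem:cyclic} decides the instances \eqref{eq:first}. The same holds when $W$ is the plane $\{b=0\}$.

\subsection{$W$ has dimension 2}\label{sub:two}

From now on $W$ is a plane other than $\{b=0\}$. Write $W=\{t=0\}$ with
\[
t\coloneqq pa+qb+rc,
\]
where $p,r$ are coprime integers and $q\in\Q$. The cone $\mC$ is either $W$ or a half-space bounded by $W$, so we can choose the sign of $t$ such that $t\ge0$ on $\mC$. The numbers $t_j\coloneqq t(V_j)$ then satisfy
\[
0=t_0<t_1<\dots<t_k.
\]
Define
\[
m\coloneqq pa-rc,\qquad w\coloneqq p\Bigl(d-\frac{ab}2\Bigr)-r\Bigl(e-\frac{bc}2\Bigr),\qquad \psi\coloneqq(\varphi_0,w)\colon H\to W\times\R .
\]
The function $w$ is the one that defines the set $L_0$ in~\cite{dong22}. We also regard $m$ and $b$ as linear forms on $W$ and on $W\times\R$. Finally, put
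\[
\nu(\alpha,\gamma)\coloneqq UT(0,0,0;r\alpha,p\alpha,\gamma),\qquad N_n\coloneqq\{\nu(\alpha,\gamma)\mid\alpha,\gamma\in n\Z\},\qquad N\coloneqq N_1 .
\]
The next lemma is a computation, which is carried out in Appendix~\ref{app}.

\begin{lemma}\label{lem:structure}
Let $V\in\UT(4,\Z)$ and $B,B'\in H$.
\begin{enumerate}[(i)]
\item $\psi$ is a homomorphism with kernel $N$, and $w(VBV^{-1})=w(B)+t(V)\,b(B)$.
\item $V\nu(\alpha,\gamma)V^{-1}=\nu(\alpha,\gamma+m(V)\alpha)$. In particular, every $N_n$ is normal.
\item $[B,B']=\nu(\alpha,\gamma)$, where $\alpha\ne0$ if and only if $\varphi_0(B)$ and $\varphi_0(B')$ are linearly independent. The group $[H,H]$ has finite index in $N$.
\item If $m$ vanishes on $W$, then $t=\pm m$ and $N$ is central in $H$.
\end{enumerate}
\end{lemma}

Thus an instance in $H$ asks for a run that satisfies three linear equations, given by $\psi$, and two non-linear equations, given by the coordinates of $N$. We call it stable when the last two can be replaced by congruences.

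\begin{defn}
An instance $A\in\mH_1^*\cdots\mH_l^*$ in $H$ is \emph{stable} if there exists $n\ge1$ such that $A\in N_n\mH_1^*\cdots\mH_l^*$ implies $A\in\mH_1^*\cdots\mH_l^*$.
\end{defn}

\begin{lemma}\label{lem:stable}
There is an algorithm that decides every stable instance.
\end{lemma}

\begin{proof}
For $X\in H$, we have $A\in N_nX$ if and only if $\psi(X)=\psi(A)$ and $X\equiv A\pmod n$ entrywise, because $p$ and $r$ are coprime. Hence, for a given $n$, Lemma~\ref{lem:parikh} decides whether $A\in N_n\mH_1^*\cdots\mH_l^*$. The automaton stores the index of the current block and the product modulo $n$, and its labels are the values of $\psi$.

Now search in parallel for a run with product $A$, and for an $n$ for which this test fails. The first outcome shows that the instance is positive, and the second that it is not. By stability, one of them occurs.
\end{proof}

The following proposition is our main source of stability. In it, $n$ must not depend on $M$, because $M$ will be the product of the middle blocks of an arbitrary run. Given sets $\mS$ and $\mT$, we call two matrices \emph{companions} if both lie in $\mS$ or both lie in $\mT$.

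\begin{proposition}\label{prop:pairs}
Let $\mS,\mT\subset H$ be finite sets such that the cone generated by $\psi(\mS)\cup\psi(\mT)$ is a linear space. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $m$ vanishes on $W$, and the commutators of companions generate a subgroup of finite index in $N$.
\item $m$ does not vanish on $\spn\psi(\mS)\cap\spn\psi(\mT)$, and $\varphi_0(\mS)$ or $\varphi_0(\mT)$ spans $W$.
\end{enumerate}
Then there exists $n\ge1$ such that $N_nM\subseteq\mS^*M\mT^*$ for all $M\in H$.
\end{proposition}

\begin{proof}
Fix $M$. A \emph{balanced pair} is a pair $\pi=(x,y)$, where $x$ is a string of $\mS$ and $y$ is a string of $\mT$, such that $\psi(x)+\psi(y)=0$. Its \emph{value} $xMyM^{-1}$ lies in $N$, and we write it as $\nu(\alpha(\pi),\gamma(\pi))$. Put $m(\pi)=m(x)$. Let $\mZ\subseteq N$ be the set of all values. We must show that $N_n\subseteq\mZ$ for some $n$ independent of $M$.

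Balanced pairs form a monoid under $(x,y)(x',y')=(xx',y'y)$. We have
\[
xx'My'yM^{-1}=x\,(x'My'M^{-1})\,x^{-1}\cdot xMyM^{-1}.
\]
So by Lemma~\ref{lem:structure}(ii), $\alpha$ and $m$ are additive on this monoid, and
\begin{equation}\label{eq:twist}
\gamma(\pi\pi')=\gamma(\pi)+\gamma(\pi')+m(\pi)\,\alpha(\pi').
\end{equation}
By the assumption on the cone, there is a balanced pair $\pi_{\mathrm{all}}=(x,y)$ such that $x$ contains every letter of $\mS$ and $y$ contains every letter of $\mT$. Taking powers and reordering letters, we see that every string of $\mS$ is a factor of the first component of some balanced pair. The same holds for $\mT$ and the second component.

\medskip\noindent\textbf{1. A quotient of class two.}
In case (a) put $\bar H=H$ and $\bar N=N$. In case (b) put $\bar H=H/\U_2$ and $\bar N=N/\U_2$. In both cases $\bar N$ is central in $\bar H$ and contains $[\bar H,\bar H]$. We write $\bar N$ additively. The commutators of companions span $\bar N\otimes\R$, by hypothesis and Lemma~\ref{lem:structure}(iii). By \eqref{eq:twist}, the image $\bar\mZ$ of $\mZ$ in $\bar N$ is a monoid. We claim that it is a group which contains the commutators of companions.

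For a balanced pair $\pi=(x,y)$ with $xy=B_1\cdots B_h$, put $\Lambda(\pi)=\sum_{i<j}[B_i,B_j]\in\bar N$. Replace every letter of $\pi$ by $s$ copies of itself. By the Baker--Campbell--Hausdorff formula in class two, the value of the new pair in $\bar N$ is
\[
\tfrac12s^2\Lambda(\pi)+O(s).
\]
The terms of $\Lambda(\pi)$ with $B_i$ in $x$ and $B_j$ in $y$ add up to $[x,y]$, which is zero because $xy$ is central in $\bar H$. Hence reversing both $x$ and $y$ changes the sign of $\Lambda(\pi)$. Exchanging two adjacent letters $B,B'$ within $x$ or within $y$ changes $\Lambda(\pi)$ by $\pm2[B,B']$.

The vectors $\Lambda(\pi)$ therefore form a symmetric set that spans $\bar N\otimes\R$. So finitely many of them generate $\bar N\otimes\R$ as a cone, and this property survives small perturbations. Taking $s$ large, we find that $\bar\mZ$ generates $\bar N\otimes\R$ as a cone, and hence is a group. The same exchange of letters changes the value of $\pi$ in $\bar N$ by $\pm[B,B']$, so this group contains $[B,B']$. The claim is proved.

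In case (a), the claim says that $\mZ$ contains a subgroup of finite index in $N$ that does not depend on $M$, and we are done. From now on assume (b). Fix companions $B,B'$ with $[B,B']=\nu(\alpha_0,*)$ and $\alpha_0\ne0$, independently of $M$. By the claim, the numbers $\alpha(\pi)$ form a subgroup of $\Z$ that contains $\alpha_0$.

\medskip\noindent\textbf{2. Central values of both signs.}
By (b), there is a vector $v$ with $m(v)\neq0$ such that $v$ is an integer combination of $\psi(\mS)$ and $-v$ is an integer combination of $\psi(\mT)$. Add $s$ times the letter counts of $\pi_{\mathrm{all}}$ to the coefficients of these combinations. For every large $s$, we obtain a balanced pair $\pi$ with $m(\pi)=m(v)+s\,m(\pi_{\mathrm{all}})$. So $m$ is not zero on all balanced pairs.

Next, there is a balanced pair $\pi_0$ with $\alpha(\pi_0)=0$ and $m(\pi_0)\ne0$. Suppose not. Since the numbers $\alpha(\pi)$ form a group, $m(\pi)$ is then an additive function of $\alpha(\pi)$, so $m=\kappa\alpha$ for a constant $\kappa$. Exchanging adjacent letters $B,B'$ changes $\alpha$ but not $m$. Hence $\kappa=0$, which contradicts the previous paragraph.

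Choose balanced pairs $\pi_+,\pi_-$ with $\alpha(\pi_\pm)=\pm\alpha_1$, where $\alpha_1|m(\pi_0)|>|\gamma(\pi_0)|$. The pairs $\pi_\pm\pi_0^s\pi_\mp$ have $\alpha=0$, and by \eqref{eq:twist},
\[
\gamma(\pi_\pm\pi_0^s\pi_\mp)=s\bigl(\gamma(\pi_0)\mp m(\pi_0)\alpha_1\bigr)+O(1).
\]
Thus the monoid $\mZ_0=\{\gamma(\pi)\mid\alpha(\pi)=0\}$ contains integers of both signs, and is a group.

\medskip\noindent\textbf{3. A modulus independent of $M$.}
The vectors $\varphi_0(B),\varphi_0(B')$ span $W$, and $m$ does not vanish on $W$. So there is $i\in\{0,1\}$ with $\mu\coloneqq m(B'B\cdot B^i)\ne0$. Using $BB'=[B,B']\,B'B$ and Lemma~\ref{lem:structure}(ii), we get
\begin{equation}\label{eq:swap}
B'B\cdot B^i\cdot BB'=\nu(0,\mu\alpha_0)\cdot BB'\cdot B^i\cdot B'B .
\end{equation}
Take a balanced pair that has the string $BB'B^iB'B$ as a factor, and multiply it by another pair so as to make $\alpha=0$. Replacing this factor by the left-hand side of \eqref{eq:swap} adds $\mu\alpha_0$ to $\gamma$. Hence $n_0\coloneqq|\mu\alpha_0|$ lies in $\mZ_0$.

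Finally, let $\alpha(\pi)=\pm\alpha_0$, and let $s\geq0$ be a multiple of $2n_0$. Then $\alpha(\pi^s)=\pm s\alpha_0$, and
\[
\gamma(\pi^s)=s\gamma(\pi)+\tbinom s2m(\pi)\alpha(\pi)
\]
is divisible by $n_0$. Multiplying $\pi^s$ by pairs with $\alpha=0$, we can add any multiple of $n_0$ to $\gamma$. So $N_n\subseteq\mZ$ for $n=2n_0|\alpha_0|$, and this number does not depend on $M$.
\end{proof}

\begin{corollary}\label{cor:stable}
An instance $A\in\mH_1^*\cdots\mH_l^*$ in $H$ is stable if, for some $i\le j$, the pair $(\mH_i,\mH_j)$ satisfies the hypotheses of Proposition~\ref{prop:pairs}.
\end{corollary}

\begin{proof}
Since $\mH_i^*=\mH_i^*\mH_i^*$, we may repeat a set and assume $i<j$. Write the product of a run as $X'MX''$, where $X'$ comprises the blocks up to $i$ and $X''$ the blocks from $j$ on. As $N_n$ is normal,
\[
N_nX'MX''=X'N_nMX''\subseteq X'\mH_i^*M\mH_j^*X''\subseteq\mH_1^*\cdots\mH_l^*.\qedhere
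\]
\end{proof}

We now apply Lemma~\ref{lem:peel} to the instance \eqref{eq:first} and the homomorphism $\psi$. By Lemma~\ref{lem:structure}(i), the relevant cone $\mD\subseteq W\times\R$ is generated by the vectors
\begin{equation}\label{eq:levels}
\psi_j(B)\coloneqq\psi(V_jBV_j^{-1})=\bigl(\varphi_0(B),\ w(B)+t_j\,b(B)\bigr),\qquad B\in\mG',\ 0\le j\le k.
\end{equation}
Let $L$ be its lineality space, and let $\Gamma=\psi^{-1}(L)$. We say that $B\in\mG'$ is \emph{tight at level $j$} if $\psi_j(B)\in L$. Consider one of the resulting instances in $\Gamma$, which we write as
\begin{equation}\label{eq:second}
A\in\mH_1^*\cdots\mH_l^*.
\end{equation}
Each $\mH_i$ has a level $j$, and $\psi(\mH_i)$ is the set of vectors $\psi_j(B)$ with $B$ tight at level $j$. The levels are non-decreasing in $i$. The set $\mS\coloneqq\mH_1$ has level $0$, and the set $\mT\coloneqq\mH_l$ has level $k$.

For $0<j<k$, the vector $\psi_j(B)$ is a combination of $\psi_0(B)$ and $\psi_k(B)$ with positive coefficients. So a matrix that is tight at level $j$ is also tight at levels $0$ and $k$. Together with Lemma~\ref{lem:peel}, this shows that
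\begin{equation}\label{eq:ends}
\psi(\mS)\cup\psi(\mT)\text{ generates $L$ as a cone.}
\end{equation}
We distinguish three cases.

\subsubsection{Case 1: $L$ does not project onto $W$, or $\dim L=2$ and $m|_W=0$.}

If $L$ does not project onto $W$, then $\varphi_0(\Gamma)$ lies in a line, and $[\Gamma,\Gamma]\subseteq\U_2$ by \eqref{eq:comm}. If $\dim L=2$ and $m|_W=0$, then $N$ is central in $\Gamma$ and $\Gamma/N$ is free abelian of rank at most two. Then $[\Gamma,\Gamma]$ is generated by a single commutator. In both situations Lemma~\ref{lem:cyclic} decides \eqref{eq:second}.

\subsubsection{Case 2: $\dim L=3$.}

Here every matrix is tight at every level. So \eqref{eq:second} is the instance \eqref{eq:first} itself, with $\mS=\mG'$ and $\mT=V_k\mG'V_k^{-1}$.

\begin{proposition}
If $\dim L=3$, then the instance is stable.
\end{proposition}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:pairs} and use Corollary~\ref{cor:stable}.

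Suppose first that $m|_W=0$, so that $N$ is central in $H$. If $k=0$, then $\psi(\mS)$ spans $W\times\R$. The commutator is bilinear on $H/N$, so the commutators of elements of $\mS$ generate a subgroup of finite index in $[H,H]$, and hence in $N$. If $k\ge1$, choose $B,B'\in\mS$ with $[B,B']=\nu(\alpha,\gamma)$ and $\alpha\neq0$. Their conjugates in $\mT$ have commutator $\nu(\alpha,\gamma\pm t_k\alpha)$, by Lemma~\ref{lem:structure}(ii) and~(iv). These two commutators are independent. In both situations $(\mS,\mT)$ satisfies (a).

Suppose now that $m|_W\ne0$. If $\psi(\mS)$ spans $W\times\R$, then so does $\psi(\mT)$ by \eqref{eq:levels}, and $(\mS,\mT)$ satisfies (b). Otherwise $\psi(\mS)$ spans a plane that projects isomorphically onto $W$. Since $\varphi_0(\mS)$ generates $W$ as a cone, $\psi(\mS)$ generates this plane as a cone. Then $(\mS,\mS)$ satisfies (b).
\end{proof}

\subsubsection{Case 3: $L$ is a plane that projects onto $W$, and $m|_W\ne0$.}

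This is the only case in which we may meet instances that are not known to be stable.

\begin{defn}
The instance \eqref{eq:second} is \emph{critical} if there are a form $\beta\in\{b,-b\}$ and an index $1\le l_0<l$ with the following properties.
\begin{enumerate}[(C1)]
\item The sets $\mH_1,\dots,\mH_{l_0}$ have the same image under $\varphi_0$. The form $m$ takes both signs on this image, and $\beta$ is positive on its non-zero vectors.
\item The form $m$ vanishes on $\mH_{l_0+1},\dots,\mH_l$, and $\beta$ takes a negative value on $\mH_l$.
\end{enumerate}
\end{defn}

The \emph{inverse} of \eqref{eq:second} is the equivalent instance $A^{-1}\in(\mH_l^{-1})^*\cdots(\mH_1^{-1})^*$.

\begin{proposition}\label{prop:case3}
In Case 3, either $(\mS,\mT)$ satisfies the hypotheses of Proposition~\ref{prop:pairs} with condition~(b), so that the instance is stable, or else the instance or its inverse is critical. One can decide which alternative holds.
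\end{proposition}

\begin{proof}
The projection identifies $L$ with $W$. By \eqref{eq:ends}, $\varphi_0(\mS)\cup\varphi_0(\mT)$ generates $W$ as a cone. If $k=0$, then $\varphi_0(\mS)=\varphi_0(\mT)$ and (b) holds. Assume $k\ge1$.

Take a linear form $\chi$ on $W\times\R$ with kernel $L$ that is non-negative on $\mD$. Its coefficient on the last coordinate is not zero, and we scale it to be $\varepsilon=\pm1$. With $\beta=\varepsilon b$, we have
\[
\chi(\psi_j(B))=\chi(\psi_0(B))+t_j\,\beta(B)\ge0\qquad(0\le j\le k).
\]
Hence $\beta\ge0$ on $\mS$ and $\beta\le0$ on $\mT$. Moreover, a matrix with $\beta(B)=0$ is tight either at all levels or at none.

As $\beta$ does not vanish on $W$, it takes a positive value on $\mS$ and a negative value on $\mT$. So if $\varphi_0(\mS)$ or $\varphi_0(\mT)$ fails to span $W$, then it lies in a ray, and $\beta$ is injective on the line containing that ray. Two rays do not generate a plane, so at least one of the two sets spans $W$. Therefore (b) holds, unless one of them lies in a ray on which $m=0$.

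Suppose that $\varphi_0(\mT)$ lies in such a ray, and let $l_0$ be the number of sets of level $0$. A matrix that is tight at a positive level is tight at level $k$, which gives (C2). The form $m$ takes both signs on $\mS$, because $\varphi_0(\mS)$ and the ray generate $W$ as a cone. If $B$ is tight at level $0$ and $\beta(B)=0$, then $B$ is tight at level $k$. Then $\varphi_0(B)$ lies in the ray, and so $\varphi_0(B)=0$. This gives (C1).

If instead $\varphi_0(\mS)$ lies in such a ray, the same argument with the levels $0$ and $k$ exchanged shows that the inverse instance is critical. All these conditions can be checked by linear algebra.
\end{proof}

\subsection{Critical instances}

For a critical instance, the group $\Gamma$ has a convenient model, constructed in Appendix~\ref{app}. Let $\Q[z]_{\le2}$ and $\R[z]_{\le2}$ denote the spaces of polynomials of degree at most two.

\begin{lemma}\label{lem:poly}
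For a critical instance, there is a computable map $B\mapsto F_B$ from $\Gamma$ to $\Q[z]_{\le2}$ such that
\[
F_{BB'}(z)=F_B(z)+F_{B'}(z+m(B)),
\]
the coefficient of $z^2$ in $F_B$ is $\beta(B)$, and $B$ is determined by $F_B$ and $m(B)$.
\end{lemma}

We think of $m$ as a counter. The \emph{position} of a letter in a run is the value of $m$ on the prefix that precedes it. A letter $B$ at position $\eta$ contributes $F_B(z+\eta)$ to the polynomial of the run.

\begin{proposition}\label{prop:critical}
There is an algorithm that decides every critical instance.
\end{proposition}

\begin{proof}
By (C1), for every $i\le l_0$ the monoid generated by $m(\mH_i)$ is the same non-zero subgroup $\delta\Z$ of $\Z$. All positions lie in $\delta\Z$, so we may assume $m(A)\in\delta\Z$. In a run $X$ with $m(X)=m(A)$, all letters of the blocks $i>l_0$ have position $m(A)$. Call a string $x$ \emph{closed} if $m(x)=0$. We define two kinds of \emph{loop polynomials}:
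\begin{itemize}
\item $F_x(z+\eta)$, where $x$ is a closed string of some $\mH_i$ with $i\le l_0$, and $\eta\in\delta\Z$;
\item $F_B(z+m(A))$, where $B\in\mH_i$ for some $i>l_0$.
\end{itemize}
Their coefficients have bounded denominators, so they lie in a lattice. Let $\mK\subseteq\R[z]_{\le2}$ be the cone that they generate.

\medskip\noindent\textbf{1. If $\mK=\R[z]_{\le2}$, then the instance is stable.}
The loop polynomials generate a group $\Omega$ of rank three. The map $B\mapsto F_B$ is a homomorphism on $N$, so there is an $n$ such that $F_B\in\Omega$ for all $B\in N_n$. Suppose that $A=BX$, where $B\in N_n$ and $X$ is a run. Then $m(X)=m(A)$ and $F_A-F_X=F_B\in\Omega$.

For $i\le l_0$, let $\eta_i$ be the position at which the $i$-th block of $X$ starts. Let $\Omega'$ be the monoid generated by the loop polynomials of the second kind, and by the polynomials $F_x(z+\eta_i)$, where $i\le l_0$ and $x$ is a closed string of $\mH_i$. Inserting a closed string at the start of a block leaves all other positions unchanged. So we can modify $X$ so as to add any element of $\Omega'$ to $F_X$. It remains to show that $\Omega'=\Omega$.

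Let $P=F_x(z+\eta)$ be a loop polynomial of the first kind, coming from $\mH_i$. Choose strings $x',x''$ of $\mH_i$ with $m(x')=\eta-\eta_i=-m(x'')$. The closed strings $x'x^sx''$ show that $P_0+sP\in\Omega'$ for all $s\ge0$, where $P_0$ does not depend on $s$. Hence the closure of the cone generated by $\Omega'$ contains $\mK$. A dense convex cone is the whole space, so $\Omega'$ is a group. It contains $P=(P_0+P)-P_0$, and therefore $\Omega'=\Omega$.

\medskip\noindent\textbf{2. Otherwise there is a cost function.}
Suppose $\mK\ne\R[z]_{\le2}$. Then some non-zero linear form
\[
\rho(u_2z^2+u_1z+u_0)=\rho_2u_2+\rho_1u_1+\rho_0u_0
\]
is non-negative on $\mK$. For $F=u_2z^2+u_1z+u_0$ we have
\begin{equation}\label{eq:cost}
\rho\bigl(F(z+\eta)\bigr)=\rho_0u_2\,\eta^2+(2\rho_1u_2+\rho_0u_1)\,\eta+\rho(F).
\end{equation}
By (C1), there is a closed string $x$ of $\mH_1$ with $\beta(x)>0$. Taking $F=F_x$ and letting $\eta\to\pm\infty$, we get $\rho_0\ge0$. If $\rho_0=0$, we also get $\rho_1=0$ and $\rho_2\ge0$. But then (C2) gives $\rho_2\le0$, which is impossible as $\rho\neq0$. So we can normalise $\rho_0=1$.

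We call $\rho(F_B(z+\eta))$ the \emph{cost} of the letter $B$ at position $\eta$. A letter of $\mH_i$ with $i\le l_0$ and $\beta(B)=0$ is closed by (C1), so its cost is non-negative at every position. By \eqref{eq:cost}, this means:
\begin{equation}\label{eq:const}
\text{if $B\in\mH_1\cup\dots\cup\mH_{l_0}$ and $\beta(B)=0$, then $F_B$ is a non-negative constant.}
\end{equation}

\medskip\noindent\textbf{3. A cost function can be detected, and it bounds the counter.}
Assume \eqref{eq:const}, and fix an integer $R\ge1$. We consider the forms $\rho$ with $\rho_0=1$ and $|\rho_1|,|\rho_2|\le R$. By \eqref{eq:cost}, we can compute positive numbers $C$ and $\eta_{\max}$ such that, for all these forms:
\begin{itemize}
\item $\rho(F_A)\le C$;
\item the sum of all negative costs, over all $B\in\mH_1\cup\dots\cup\mH_{l_0}$ and $\eta\in\delta\Z$, is at least $-C$;
\item a letter $B\in\mH_1\cup\dots\cup\mH_{l_0}$ with $\beta(B)>0$ costs more than $(l_0+2)C$ at every position with $|\eta|>\eta_{\max}$.
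\end{itemize}

A \emph{simple cycle} is a closed string of some $\mH_i$ with $i\le l_0$, together with a starting position, whose letters have pairwise distinct positions. Every loop polynomial of the first kind is a sum of polynomials of simple cycles. Consider a simple cycle with a position outside $[-\eta_{\max},\eta_{\max}]$. Either it is a single letter with $\beta=0$, or all its letters have $\beta>0$. In both cases its cost is non-negative. Only finitely many simple cycles remain. So the existence of a form $\rho$ in our range that is non-negative on $\mK$ is a finite linear program, which we can solve.

Suppose that such a $\rho$ exists, and consider a run with product $A$. Its total cost is $\rho(F_A)\le C$. The letters of the blocks $i>l_0$ have non-negative cost. Any factor of a block $i\le l_0$ costs at least $-C$: we can erase closed factors, which have non-negative cost, until the positions are pairwise distinct.

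Now suppose that a letter with $\beta>0$, in a block $i\le l_0$, had position outside $[-\eta_{\max},\eta_{\max}]$. The other letters of the first $l_0$ blocks form $l_0+1$ factors of blocks. So the total cost would exceed $(l_0+2)C-(l_0+1)C=C$, a contradiction. Only such letters can move the counter. Hence all positions in the run are at most $\eta_{\max}+\max_B|m(B)|$ in absolute value, where $B$ ranges over the letters.

Lemma~\ref{lem:parikh} now decides the instance. The automaton stores the block index and the position, it accepts at position $m(A)$, and its labels are the polynomials $F_B(z+\eta)$.

\medskip\noindent\textbf{4. The algorithm.}
Enumerate the loop polynomials. For $R=1,2,\dots$, test whether the first $R$ of them generate $\R[z]_{\le2}$ as a cone. If they do, the instance is stable by Step~1, and we use Lemma~\ref{lem:stable}. If they do not and \eqref{eq:const} holds, solve the linear program of Step~3 for this $R$. If it is feasible, decide the instance as in Step~3. When $\mK=\R[z]_{\le2}$, the first test succeeds for some $R$. Otherwise, by Step~2, the linear program is feasible for some $R$.
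\end{proof}

All cases of Algorithm~\ref{alg} are now covered, which proves Theorem~\ref{thm:main}(i).

\section{Membership Problem in $\UT(6,\Z)$}\label{sec:six}

This section proves Theorem~\ref{thm:main}(ii). We first simulate a Collatz-type map by a product of two monoids, and then merge the two monoids into one.

\subsection{Simulating a Collatz-type map}

We start from a variant of Conway's theorem~\cite{conway} in which the iterates increase. A proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:collatz}
There exist integers $M\ge h\ge2$, a set $\mathcal I\subseteq\{0,\dots,M-1\}$, and rationals $\theta_i>1$ for $i\in\mathcal I$ with $\theta_iM,\theta_ii\in\Z$, such that the following problem is undecidable. Given $n\ge1$, put $y_0=n$, and put $y_{j+1}=\theta_iy_j$ as long as $y_j\equiv i\pmod M$ for some $i\in\mathcal I$. Is some $y_j$ divisible by $h$?
\end{lemma}

We say that $n$ \emph{halts} if the answer is yes.

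Let $J$ be the $3\times3$ matrix with ones on the antidiagonal and zeros elsewhere. For $L,K\in\UT(3,\Z)$ and $Q\in\Z^{3\times3}$, put
\[
(Q;L,K)\coloneqq\begin{pmatrix}L&QK^{-\top}J\\0&JK^{-\top}J\end{pmatrix}\in\UT(6,\Z).
\]
Every element of $\UT(6,\Z)$ has a unique expression of this form, and
\begin{equation}\label{eq:mult6}
(Q;L,K)(Q';L',K')=(Q+LQ'K^{\top};\,LL',\,KK').
\end{equation}
The elements $(Q;L)\coloneqq(Q;L,L)$ with $Q$ symmetric form a subgroup $\Sigma$. Let $\Sigma_0\le\Sigma$ consist of those for which the first row of $L$ is $(1,0,0)$ and the first row and column of $Q$ are zero. Resetting these entries defines a map $\operatorname{pr}\colon\Sigma\to\Sigma_0$ that fixes $\Sigma_0$ pointwise. It is a homomorphism, because the lower right $2\times2$ blocks in \eqref{eq:mult6} depend only on the lower right blocks of the factors.

Write
\[
L(\xi,\alpha,\gamma)=\begin{pmatrix}1&\xi&\gamma\\0&1&\alpha\\0&0&1\end{pmatrix},\qquad\text{so that}\qquad(1,x,y)\,L(\xi,\alpha,\gamma)=(1,\ x+\xi,\ y+\alpha x+\gamma).
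\]
With the column vectors $\bg_i=(-i,-M,1)^\top$ and $\bg=(0,-h,1)^\top$, define the following elements of $\Sigma$:
\begin{align*}
X&=\bigl(0;\,L(1,0,0)\bigr), & G_i&=\bigl(\bg_i\bg_i^\top;\,L(0,(\theta_i-1)M,(\theta_i-1)i)\bigr)\quad(i\in\mathcal I),\\
Z&=\bigl(0;\,L(0,0,1)\bigr), & Y&=\bigl(\bg\bg^\top;\,L(-1,0,-h)\bigr).
\end{align*}
Put
\[
\mU=\{X,Y\}\cup\{G_i\mid i\in\mathcal I\},\qquad \mU_0=\{\operatorname{pr}(Y)^{-1}\}\cup\{\operatorname{pr}(G_i)^{-1}\mid i\in\mathcal I\}.
\]

\begin{proposition}\label{prop:sim}
An integer $n\ge1$ halts if and only if $Z^{-n}\in\mU^*\mU_0^*$.
\end{proposition}

\begin{proof}
Let $u$ be a string of $\mU$. For each prefix $u'$ of $u$, the $L$-component $P$ of $Z^nu'$ has a first row $(1,x,y)$. We call $(x,y)$ the current \emph{configuration}. The initial configuration is $(0,n)$. Call $u$ \emph{legal} if every $G_i$ is applied at a configuration with $y=Mx+i$, and every $Y$ at a configuration with $y=hx$. The letter $X$ increments $x$. A legal $G_i$ multiplies $y$ by $\theta_i$, and $Y$ subtracts $(1,h)$ from the configuration.

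We claim that $n$ halts if and only if some legal string ends at $(0,0)$. Before the first $Y$ in a legal string, $y$ is always one of the numbers $y_j$, and in particular is positive. So a legal string that ends at $(0,0)$ contains a $Y$, and at the first one some $y_j$ is divisible by $h$. Conversely, suppose that $h$ divides $y_s$. For $j=0,\dots,s-1$, use $X$ to raise $x$ to $\lfloor y_j/M\rfloor$, and apply the appropriate $G_i$. Then raise $x$ to $y_s/h$ and apply $Y$ that many times. We never need to lower $x$ before this last stage, because the $y_j$ increase and $h\le M$. This proves the claim.

By \eqref{eq:mult6}, the $Q$-component of $Z^nu$ is a sum of matrices $\boldsymbol v\boldsymbol v^\top$, one for each letter $G_i$ or $Y$ in $u$. Here $\boldsymbol v=P\bg_i$ or $\boldsymbol v=P\bg$, where $P$ belongs to the prefix before that letter. The first coordinate of $\boldsymbol v$ is $y-Mx-i$ or $y-hx$, respectively. So $Q_{11}$ is a sum of squares that vanishes exactly when $u$ is legal, and in that case the whole first row and column of $Q$ vanish. Hence $Z^nu\in\Sigma_0$ if and only if $u$ is legal and ends at $(0,0)$.

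If $Z^{-n}=uu_0$ with $u\in\mU^*$ and $u_0\in\mU_0^*$, then $Z^nu=u_0^{-1}\in\Sigma_0$, so $n$ halts. Conversely, if $n$ halts, choose $u$ with $Z^nu\in\Sigma_0$. Since $\operatorname{pr}(X)=\operatorname{pr}(Z)=I$, we have $Z^nu=\operatorname{pr}(u)$ and $\operatorname{pr}(u)^{-1}\in\mU_0^*$. Thus $Z^{-n}=u\operatorname{pr}(u)^{-1}\in\mU^*\mU_0^*$.
\end{proof}

\subsection{Merging the two monoids}

Let $T=\bigl(0;L(0,1,0),I\bigr)$, and define the finite set
\[
\mG\coloneqq\mU\cup\{T\}\cup T^{-1}\mU_0T\subset\UT(6,\Z),
\]
which does not depend on $n$.

\begin{proposition}\label{prop:merge}
We have $Z^{-n}T\in\langle\mG\rangle$ if and only if $Z^{-n}\in\mU^*\mU_0^*$.
\end{proposition}

\begin{proof}
If $Z^{-n}=uu_0$, then $Z^{-n}T=u\cdot T\cdot T^{-1}u_0T\in\langle\mG\rangle$.

For the converse, consider the normal subgroup
\[
\Sigma'=\{(Q;L,K)\mid L_{12}=K_{12},\ L_{23}=K_{23}\}\supseteq\Sigma
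\]
and the functions
\[
\omega=(K_{13}-L_{13})+2(Q_{23}-Q_{32}),\qquad\lambda=L_{12}+2Q_{33}.
\]
In \eqref{eq:mult6} we have $(LQ'K^\top)_{23}=Q'_{23}+L_{23}Q'_{33}$ and $(LQ'K^\top)_{32}=Q'_{32}+K_{23}Q'_{33}$. It follows that $\omega$ is a homomorphism on $\Sigma'$, and it vanishes on $\Sigma$. Conjugation by $T$ adds the third row of $Q$ to the second, subtracts $L_{12}$ from $L_{13}$, and changes nothing else. Hence
\[
\omega\bigl(T^{\pm1}BT^{\mp1}\bigr)=\omega(B)\pm\lambda(B)\qquad(B\in\Sigma').
\]
We have $\lambda(X)=\lambda(Y)=1$ and $\lambda(G_i)=2$, whereas $\lambda=-2$ on $\mU_0$.

Now take a string of $\mG$ with product $Z^{-n}T$. The homomorphism $L_{23}-K_{23}$ is $1$ on $T$ and $0$ on the other generators. So the string has the form $u\,T\,u'$, with no other occurrence of $T$, and
\[
Z^{-n}=u\cdot Tu'T^{-1}.
\]
Apply $\omega$ to both sides, conjugating $u'$ letter by letter. The left-hand side gives $0$. In $u$, a letter of $\mU$ contributes $0$ and a letter of $T^{-1}\mU_0T$ contributes $2$. In $u'$, a letter of $\mU$ contributes $1$ or $2$, and a letter of $T^{-1}\mU_0T$ contributes $0$. Therefore $u\in\mU^*$ and $Tu'T^{-1}\in\mU_0^*$.
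\end{proof}

Lemma~\ref{lem:collatz} and Propositions~\ref{prop:sim} and~\ref{prop:merge} show that membership in $\langle\mG\rangle$ is undecidable. Since $\UT(6,\Z)$ embeds in $\UT(n,\Z)$ for every $n\ge6$, Theorem~\ref{thm:main}(ii) follows.

\section{Membership Problem in $\UT(5,\Z)$}\label{sec:five}

This section proves Theorem~\ref{thm:main}(iii). A positive integer $n$ is \emph{congruent} if it is the area of a right triangle with rational sides. Equivalently~\cite[Chapter~I]{koblitz}, the system
\begin{equation}\label{eq:congruent}
x_1^2=x_3^2-nx_4^2,\qquad x_2^2=x_3^2+nx_4^2
\end{equation}
has an integer solution with $x_4\ne0$.

We work in $\UT(5,\Q)$. Identify $\Q[z]_{\le2}$ with the column vectors $\Q^3$ through the basis $1,z,z^2$, and let $\Theta\in\UT(3,\Z)$ be the matrix of the shift $u(z)\mapsto u(z+1)$. For $u,v\in\Q[z]_{\le2}$ and $x\in\Q$, put
\[
E(u,v,x)=\begin{pmatrix}I_3&u&v+\frac12xu\\0&1&x\\0&0&1\end{pmatrix},\qquad T=\begin{pmatrix}\Theta&0&0\\0&1&0\\0&0&1\end{pmatrix}.
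\]
Then $TE(u,v,x)T^{-1}=E(\Theta u,\Theta v,x)$, and
\begin{equation}\label{eq:mult5}
E(u,v,x)\,E(u',v',x')=E\bigl(u+u',\ v+v'+\tfrac12(x'u-xu'),\ x+x'\bigr).
\end{equation}
Given $n$, define
\begin{gather*}
B_1=B_4=E(3z^2+2z,0,1),\qquad B_2=E(2z^2+z,0,1),\qquad B_3=E(z^2,0,-1),\\
B_5=E\bigl((2n+3)z^2+2z,0,1\bigr),\qquad B_6=E(-z,0,0).
\end{gather*}
Put $\mA_j=\{B_j\}$ for $1\le j\le5$, and
\[
\mA_0=\bigl\{E(u,0,0)\bigm|u\in\{z,\ z^2,\ 7z-z^2\}\bigr\},\qquad\mA_6=\{B_5B_6B_5^{-1}\}.
\]
Finally, let $\mG_n=\{T\}\cup\bigcup_{j=0}^6T^{-j}\mA_jT^j$.

\begin{proposition}
The integer $n\geq1$ is congruent if and only if $B_5^{-1}T^6\in\langle\mG_n\rangle$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:select}
B_5^{-1}T^6\in\langle\mG_n\rangle\iff B_5^{-1}\in\mA_0^*\mA_1^*\cdots\mA_6^*.
\end{equation}
The $(1,2)$ entry shows that a string with product $B_5^{-1}T^6$ contains exactly six letters $T$. Move them to the right. A letter $T^{-j}E(u,v,x)T^j$ that was preceded by $i$ of them becomes $E(\Theta^{i-j}u,\Theta^{i-j}v,x)$, and it contributes $u(i-j)$ to the constant term of the first component. By inspection, every element of $\mA_j$ has $u(0)=0$, and $u(i-j)>0$ for all $i\in\{0,\dots,6\}\setminus\{j\}$. For $B_5^{-1}$ this constant term is zero, so $i=j$ for every letter. This proves one direction of \eqref{eq:select}. The other follows by reversing the computation.

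The right-hand side of \eqref{eq:select} says that
\[
I\in\mA_0^*\cdot B_1^{e_1}\cdots B_5^{e_5}\cdot\{B_6\}^*\qquad\text{for some }e_1,\dots,e_4\ge0,\ e_5\ge1.
\]
Write $B_1^{e_1}\cdots B_5^{e_5}=E(u,v,x)$. The polynomials $z$, $z^2$, $7z-z^2$ and $-z$ generate $\Z z+\Z z^2$ as a monoid, and this lattice contains $u$. By \eqref{eq:mult5}, the condition is therefore equivalent to $x=0$ and $v=0$.

Put $x_0=0$, and let $x_j$ be the last component of $B_1^{e_1}\cdots B_j^{e_j}$. The constraints on the exponents, together with $x=0$, become
\begin{equation}\label{eq:order}
0\le x_1\le x_2,\qquad x_3\le x_2,\qquad x_3\le x_4\le-1,\qquad x_5=0.
\end{equation}
We have $B_j^{e_j}=E\bigl((x_j-x_{j-1})\sigma_j,\,0,\,x_j-x_{j-1}\bigr)$, where
\[
(\sigma_1,\dots,\sigma_5)=\bigl(3z^2+2z,\ \ 2z^2+z,\ \ -z^2,\ \ 3z^2+2z,\ \ (2n+3)z^2+2z\bigr).
\]
Using \eqref{eq:mult5} and $x_5=0$, we obtain
\[
-2v=\sum_{j=1}^5\sigma_j\,(x_j^2-x_{j-1}^2)=(x_1^2+3x_2^2-4x_3^2-2nx_4^2)\,z^2+(x_1^2+x_2^2-2x_3^2)\,z .
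\]
So $v=0$ if and only if $x_1^2+x_2^2=2x_3^2$ and $x_2^2-x_1^2=2nx_4^2$, which is the system \eqref{eq:congruent}. A solution satisfying \eqref{eq:order} has $x_4\ne0$. Conversely, a solution with $x_4\ne0$ has $|x_1|\le|x_2|$ and $|x_4|\le|x_3|$, so it satisfies \eqref{eq:order} after a change of signs.
\end{proof}

Clearing denominators by a diagonal conjugation gives an equivalent instance in $\UT(5,\Z)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Complexity and concluding remarks}

We have shown that the Membership Problem in $\UT(n,\Z)$, and hence in $\UT(n,\Q)$, is decidable for $n\le4$ and undecidable for $n\ge6$. Our algorithm for dimension four comes with no complexity bound. It uses Lemma~\ref{lem:cyclic}, and the searches in Lemma~\ref{lem:stable} and Proposition~\ref{prop:critical} are only shown to terminate. An explicit upper bound would be of interest.

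The main open question is whether the problem is undecidable in $\UT(5,\Z)$, which would make Theorem~\ref{thm:main}(i) optimal. The construction of Section~\ref{sec:six} does not fit into that group as it stands. It squares a register stored on the second superdiagonal, and this uses nilpotency class five, whereas $\UT(5,\Z)$ has class four. On the other hand, Section~\ref{sec:five} shows that rational points on curves of genus one already appear in dimension five, so an algorithm there would need new input from number theory.

\begin{thebibliography}{99}

\bibitem{bcrs} G.~Baumslag, F.~B. Cannonito, D.~J.~S. Robinson and D.~Segal. The algorithmic theory of polycyclic-by-finite groups. \emph{J. Algebra}, 142(1):118--149, 1991.

\bibitem{bellpotapov} P.~C. Bell and I.~Potapov. On the undecidability of the identity correspondence problem and its applications for word and matrix semigroups. \emph{Internat. J. Found. Comput. Sci.}, 21(6):963--978, 2010.

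\bibitem{bodart} C.~Bodart. Membership problems in nilpotent groups. \emph{J. Groups Complex. Cryptol.}, 17(1), 2025. arXiv:2401.15504.

\bibitem{bcm} C.~Bodart, L.~Ciobanu and G.~Metcalfe. Ordering groups and the Identity Problem. arXiv:2411.15639, 2024.

\bibitem{bodartdong} C.~Bodart and R.~Dong. The Identity Problem in virtually solvable matrix groups over algebraic numbers. In \emph{LICS}, 2025.

\bibitem{cosw} T.~Colcombet, J.~Ouaknine, P.~Semukhin and J.~Worrell. On reachability problems for low-dimensional matrix semigroups. In \emph{ICALP}, 2019.

\bibitem{conway} J.~H. Conway. Unpredictable iterations. In \emph{Proceedings of the 1972 Number Theory Conference}, pages 49--52. University of Colorado, Boulder, 1972.

\bibitem{ddm} S.~Das, D.~De and S.~Mondal. 2-Selmer groups, 2-class groups, and congruent numbers. arXiv:2604.23482, 2026.

\bibitem{dong22} R.~Dong. On the Identity Problem for unitriangular matrices of dimension four. In \emph{MFCS}, LIPIcs 241, pages 43:1--43:14, 2022. arXiv:2202.05225.

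\bibitem{dong24} R.~Dong. The Identity Problem in nilpotent groups of bounded class. In \emph{SODA}, pages 3919--3959, 2024.

\bibitem{gs} F.~Grunewald and D.~Segal. On the integer solutions of quadratic equations. \emph{J. Reine Angew. Math.}, 569:13--45, 2004.

\bibitem{ko} S.-K. Ko, R.~Niskanen and I.~Potapov. On the Identity Problem for the special linear group and the Heisenberg group. In \emph{ICALP}, LIPIcs 107, pages 132:1--132:15, 2018.

\bibitem{koblitz} N.~Koblitz. \emph{Introduction to Elliptic Curves and Modular Forms}. Springer, second edition, 1993.

\bibitem{klz} D.~K\"onig, M.~Lohrey and G.~Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. In \emph{Algebra and Computer Science}, Contemp. Math. 677, 2016.

\bibitem{malcev} A.~I. Mal'cev. On homomorphisms onto finite groups. \emph{Ivanov. Gos. Ped. Inst. Uchen. Zap.}, 18:49--60, 1958.

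\bibitem{markov} A.~Markov. On certain insoluble problems concerning matrices. \emph{Dokl. Akad. Nauk SSSR}, 57:539--542, 1947.

\bibitem{minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{parikh} R.~J. Parikh. On context-free languages. \emph{J. ACM}, 13(4):570--581, 1966.

\bibitem{romankov} V.~Roman'kov. Undecidability of the submonoid membership problem for a sufficiently large finite direct power of the Heisenberg group. arXiv:2209.14786, 2022.

\bibitem{shafrirsat} D.~Shafrir. A saturation theorem for submonoids of nilpotent groups and the Identity Problem. arXiv:2402.07337, 2024.

\bibitem{shafrirbg} D.~Shafrir. Bounded generation of submonoids of Heisenberg groups. arXiv:2405.05939, 2024.

\bibitem{shafrirsec} D.~Shafrir. Sections of submonoids of nilpotent groups. arXiv:2405.18409, 2024.

\bibitem{tunnell} J.~B. Tunnell. A classical Diophantine problem and modular forms of weight $3/2$. \emph{Invent. Math.}, 72:323--334, 1983.

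\end{thebibliography}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
(i) Let $B,B'\in\UT(4,\Z)$, and mark the entries of $B'$ by primes. The product has $d(BB')=d+d'+ab'$ and $e(BB')=e+e'+bc'$. Hence
\[
w(BB')-w(B)-w(B')=\tfrac12\bigl(p(ab'-a'b)-r(bc'-b'c)\bigr)=\tfrac12\bigl(b'\,t(B)-b\,t(B')\bigr).
\]
The right-hand side vanishes on $H$, so $\psi$ is a homomorphism. Its kernel is given by $a=b=c=0$ and $pd=re$. This is $N$, because $p$ and $r$ are coprime. For $B\in H$, apply the displayed formula to both sides of $V\cdot B=(VBV^{-1})\cdot V$. This gives
\[
w(B)+\tfrac12b(B)t(V)=w(VBV^{-1})-\tfrac12b(B)t(V).
\]

(ii) Direct multiplication gives
\begin{equation}\label{eq:conjU1}
V\cdot UT(0,0,0;d,e,f)\cdot V^{-1}=UT\bigl(0,0,0;\,d,\,e,\,f+a(V)e-c(V)d\bigr).
\end{equation}
Now take $(d,e)=(r\alpha,p\alpha)$.

(iii) The cross product $\varphi_0(B)\times\varphi_0(B')$ is orthogonal to $W$, so it equals $\alpha\cdot(p,q,r)$. Here $\alpha\neq0$ exactly when the two vectors are independent. The first and third coordinates of the cross product are $bc'-b'c$ and $ab'-a'b$, so the first claim follows from \eqref{eq:comm}. The plane $W$ contains an integer vector with $(a,c)\ne(0,0)$. By \eqref{eq:conjU1}, $[H,H]$ therefore also contains a non-trivial element of $\U_2$, and so it has rank two.

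(iv) If $m$ vanishes on $W$, then $(p,0,-r)$ is proportional to $(p,q,r)$. This forces $q=0$ and $pr=0$, so $t=\pm m$. By (ii), $N$ is central in $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
For a strictly upper triangular matrix $X\in\Q^{4\times4}$, put
\[
\psi(X)=(X_{12},X_{23},X_{34},\ pX_{13}-rX_{24}),
\]
so that $\psi(\log B)=\psi(B)$ for $B\in H$. Let $\mathfrak l$ be the set of such $X$ with $\psi(X)\in L$, and let $\mathfrak n=\ker\psi$. These spaces have dimensions four and two. In this proof, brackets denote Lie brackets. The computation in Lemma~\ref{lem:structure}(iii) gives $[\mathfrak l,\mathfrak l]\subseteq\mathfrak n$. So $\mathfrak l$ is a Lie algebra, and $\Gamma\subseteq\exp\mathfrak l$.

By (C1) and (C2), the forms $m$ and $\beta$ are linearly independent on $W$, and hence on $L$. Choose $X,Y\in\mathfrak l$ with $(m,\beta)(X)=(1,0)$ and $(m,\beta)(Y)=(0,1)$. Then $Y_1=[X,Y]$ has entries $(r\alpha,p\alpha)$ on the second superdiagonal, for some $\alpha\neq0$. For every $X'\in\mathfrak l$, the bracket $[X',Y_1]$ is $m(X')\alpha$ times the elementary matrix $E_{14}$. So $Y_2=[X,Y_1]$ is non-zero and central, and $[Y,Y_1]=0$. It follows that
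\[
\mathfrak a=\mathfrak l\cap\ker m=\spn(Y,Y_1,Y_2)
\]
is an abelian ideal of $\mathfrak l$. Identify it with $\Q[z]_{\le2}$ by $Y\mapsto z^2$, $Y_1\mapsto2z$ and $Y_2\mapsto2$. Then $\operatorname{ad}X$ acts as $d/dz$, and conjugation by $\exp(\eta X)$ acts as the shift $F(z)\mapsto F(z+\eta)$.

For $B\in\Gamma$, define $F_B=\log\bigl(B\exp(-m(B)X)\bigr)\in\mathfrak a$. Then $B=\exp(F_B)\exp(m(B)X)$. This shows that $B$ is determined by $F_B$ and $m(B)$, and it gives the product formula. Applying $\beta$ shows that the coefficient of $Y$ in $F_B$ is $\beta(B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collatz}]
By~\cite[Chapter~14]{minsky}, there is a deterministic two-counter machine for which it is undecidable, given $k$, whether it reaches its halting state from the counter values $(k,0)$. Each instruction either increments a counter, or tests a counter for zero and decrements it if it is positive. Assign distinct primes $p_s\ge7$ to the states $s$. Let $h$ be the prime of the halting state, and let $M=6\prod_sp_s$. Encode the state $s$ with counter values $(k_1,k_2)$ by any of the numbers $y=p_s2^{k_1}3^{k_2}5^{k_3}$ with $k_3\geq0$.

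Let $\mathcal I$ consist of the residues $i$ that are divisible by exactly one $p_s$, where $s$ is not the halting state. Such a residue determines the state, and which counters are zero. So one step of the machine multiplies $y$ by a positive rational that depends only on $i$, and whose denominator divides both $i$ and $M$. Let $\theta_i$ be this rational times a power of $5$ large enough to make $\theta_i>1$.

Start from $n=p_{s_0}2^k$, where $s_0$ is the initial state. The numbers $y_j$ then encode the successive configurations of the machine, and one of them is divisible by $h$ if and only if the machine halts.
\end{proof}

\end{document}
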